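# Minor-Free Polymatroid Networks: Optimal Line Embeddings and Flow-Cut Gaps via Random Cones

Claude

*Autonomous unpublished manuscript*

## Abstract

Rao proved in 1999 that every $n$-point planar or minor-free metric embeds into Euclidean space with distortion $O(\sqrt{\log n})$. Cut problems with vertex or polymatroid capacities are rounded with a stronger object, a *random non-expansive map to the line*, also called an embedding into dominated $\ell_1$. For such embeddings, Rao's bound was known for series-parallel graphs. To our knowledge, nothing better than Bourgain's $O(\log n)$ was known for planar graphs.

This work determines the optimal distortion. Our first contribution shows that any $n$ vertices of a graph excluding a fixed minor embed into dominated $\ell_1$ with distortion $O(\sqrt{\log n})$, which is tight. The proof perturbs an arbitrary Lipschitz function so that, near most points, it equals the distance from a single vertex plus a constant. A VC-dimension argument then controls random signed sums of such distances in all directions at once.

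Our second contribution combines this embedding with the rounding of polymatroidal cut functions through their monotone Lovász extensions. This gives an $O(\sqrt{\log k})$ flow-cut gap for $k$ arbitrary demand pairs in minor-free polymatroid networks, improving on $O(\log k)$.

## 1 Introduction

Multicommodity flows are a basic tool for certifying that a network has no sparse cut. When capacities are on edges, the quality of this certificate is governed by embeddings into $\ell_1$ [LLR95, AR98, GNRS04]. Many networks constrain groups of edges jointly: a vertex may have a capacity, or a hyperedge may charge a submodular cost for being split. An $\ell_1$ embedding is then insufficient, because it controls each edge only in expectation, while the cost of a group may depend on its most stretched member.

Chen, Orecchia and Tani [COT23] identified the property that keeps metric methods usable for hypergraphs. Their *polymatroidal cut functions* have Lovász extensions that are monotone in the distances from a hyperedge to its vertices. Hence a non-expansive map to the line rounds the relaxation for all such cut functions at once. Their objective has product demands, so the map only needs to preserve the average distance. We apply the same principle to *arbitrary* demands, where every pair of terminals must be preserved. This calls for the following object.

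**Definition 1.1 (Dominated $\ell_1$ distortion [MR01]).** For a finite metric space $(T,d)$, let $c_{\mathrm{dom}}(T)$ be the least $D$ for which there is a random map $F:T\to\mathbb R$ that is always $1$-Lipschitz and satisfies
$$\mathbb E\,|F(x)-F(y)|\ \ge\ d(x,y)/D\qquad\text{for all }x,y\in T.$$

The problem we settle is to determine the worst-case value of $c_{\mathrm{dom}}$ for planar and minor-free metrics.

**Previous Work on Line Embeddings.** Bourgain's embedding [Bou85] gives $c_{\mathrm{dom}}=O(\log n)$ for every $n$-point metric. Building on [KPR93], Rao [Rao99] showed that minor-free metrics have Euclidean distortion $O(\sqrt{\log n})$; see [KLMN05] for subsets. Newman and Rabinovich [NR03] proved this tight. Matoušek and Rabinovich [MR01] showed that passing from Euclidean space to dominated $\ell_1$ costs a factor $O(\sqrt{\log n})$, and that this loss is essentially unavoidable in general. Thus Rao's theorem only recovers $O(\log n)$.

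The closest earlier result is due to Brinkman, Karagiozova and Lee [BKL07], who proved $c_{\mathrm{dom}}=O(\sqrt{\log n})$ for series-parallel graphs. For minor-free metrics, Rabinovich [Rab08] obtained constant *average* distortion into the line, and Ding, Lee and Peres [DLP13] established Markov type 2. Neither result bounds $c_{\mathrm{dom}}$. Average distortion of Euclidean metrics into the line has recently been revisited in [Spa26].

**Previous Work on Polymatroid Networks.** Feige, Hajiaghayi and Lee [FHL08] used line embeddings to round vertex cuts. Chekuri, Kannan, Raja and Viswanath [CKRV15] extended this to polymatroid networks using the Lovász extension. They proved a flow-cut gap of $O(\log k)$ for $k$ demand pairs in undirected networks. Lee, Mendel and Moharrami [LMM15] obtained a constant gap for planar networks whose terminals lie on one face. Directed variants are studied in [CL24, CJ26]. For arbitrary demands in minor-free polymatroid networks, the best bound we know in the literature is the general $O(\log k)$.

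**Our Contributions.**

- We prove that the worst-case dominated $\ell_1$ distortion of $n$-point $K_r$-minor-free metrics is $\Theta(\sqrt{\log n})$ for every fixed $r\ge4$. The same holds for planar metrics.
- We prove the bound $O(\sqrt{\log n\log\log n})$ for all metrics with constant padding parameter, including doubling metrics.
- We deduce an $O(\sqrt{\log k})$ flow-cut gap, with a polynomial-time rounding algorithm, for minor-free polymatroid networks. This covers vertex capacities, and hypergraphs with symmetric polymatroidal cut functions whose factor graph excludes a minor.

The embedding bound is optimal. We do not claim that the flow-cut bound is. A constant gap for all minor-free polymatroid networks would contain the conjecture of [GNRS04] for edge capacities, and we do not prove one.

**Paper Organization.** Section 2 states our results and outlines the method. Section 3 collects tools. Section 4 reduces the embedding problem to $O(\log n)$ consecutive scales. Section 5 constructs the embedding, and Section 6 applies it to flows. Proofs of several auxiliary statements are in Appendix A.

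## 2 Our Results

### 2.1 Optimal Line Embeddings

We prove a guarantee slightly stronger than Definition 1.1. Call a random map $F:T\to\mathbb R$ *$D$-separating* if it is always $1$-Lipschitz and
$$\Pr\big[\,|F(x)-F(y)|\ge d(x,y)/D\,\big]\ \ge\ \tfrac1{64}\qquad\text{for all }x,y\in T.$$
Such a map certifies $c_{\mathrm{dom}}(T)\le 64D$.

**Theorem 2.1.** *Let $G$ be a connected $K_r$-minor-free graph with non-negative edge lengths, and let $T$ be a set of $n\ge2$ vertices with the shortest-path metric of $G$. Then $T$ has a $D$-separating map with*
$$D=O\big(\sqrt r\,\log r\cdot\sqrt{\log n}\big).$$
*The map can be sampled in polynomial time.*

The dependence on $n$ is optimal. If $F$ is as in Definition 1.1, then
$$d(x,y)/D\le\big(\mathbb E|F(x)-F(y)|^2\big)^{1/2}\le d(x,y),$$
so $c_{\mathrm{dom}}$ is at least the Euclidean distortion. The $n$-vertex diamond graphs are planar and $K_4$-minor-free, and their Euclidean distortion is $\Omega(\sqrt{\log n})$ [NR03].

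Independent samples of $F$ give one embedding that works for all symmetric norms, meaning norms invariant under permutations and sign changes of coordinates.

**Corollary 2.2.** *In the setting of Theorem 2.1, there is a single map $T\to\mathbb R^{O(\log n)}$ that has distortion $O(D)$ with respect to every symmetric norm.*

### 2.2 Flow-Cut Gaps

An undirected *polymatroid network* is a connected graph $G=(V,E)$ with a function $\rho_v$ at each vertex $v$. This function is defined on subsets of the set $E(v)$ of edges at $v$. It is monotone and submodular, with $\rho_v(\varnothing)=0$. A multicommodity flow with edge loads $x\in\mathbb R^E_{\ge0}$ is *feasible* if
$$\sum_{e\in A}x_e\le\rho_v(A)\qquad\text{for all }v\in V,\ A\subseteq E(v).$$
Vertex capacities correspond to functions $\rho_v$ that are constant on non-empty sets.

Given pairs $(s_i,t_i)$ with demands $q_i>0$, for $i=1,\dots,k$, let $\mathrm{flow}(G)$ be the largest $\theta$ such that the demands $\theta q_i$ can be routed feasibly at the same time.

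For $S\subseteq V$, let $\mathrm{dem}(S)$ be the total demand separated by $S$. To define $\mathrm{cap}(S)$, assign every edge leaving $S$ to one of its endpoints, and let $A_v$ be the set assigned to $v$. Then $\mathrm{cap}(S)$ is the minimum of $\sum_v\rho_v(A_v)$ over assignments. Clearly $\mathrm{flow}(G)\cdot\mathrm{dem}(S)\le\mathrm{cap}(S)$.

**Theorem 2.3.** *In a $K_r$-minor-free polymatroid network with $k\ge2$ demand pairs, some $S\subseteq V$ with $\mathrm{dem}(S)>0$ satisfies*
$$\frac{\mathrm{cap}(S)}{\mathrm{dem}(S)}\ \le\ O\big(\sqrt r\,\log r\cdot\sqrt{\log k}\big)\cdot\mathrm{flow}(G).$$
*Given value oracles for the $\rho_v$, such a set can be found in randomized polynomial time.*

Next consider a hypergraph with the symmetric polymatroidal cut functions of [COT23],
$$\delta_h(S)=\min\{\rho_h(h\cap S),\ \rho_h(h\setminus S)\}.$$
Its *factor graph* joins each hyperedge $h$ to its vertices. A flow in the factor graph is feasible if the loads at each hyperedge node $h$ obey $\rho_h$.

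**Corollary 2.4.** *If the factor graph excludes a fixed minor, then $\min_S\sum_h\delta_h(S)/\mathrm{dem}(S)$ is within a factor $O(\sqrt{\log k})$ of the maximum concurrent flow, for any $k\ge 2$ demand pairs.*

### 2.3 Random Cones

Our proof uses two properties of a metric. All balls are closed.

**Definition 2.5.** A metric space $(T,d)$ is *$\beta$-decomposable*, for $\beta\ge1$, if for every $\Delta>0$ there is a random partition of $T$ into clusters of diameter at most $\beta\Delta$ such that each ball of radius $\Delta$ lies in a single cluster with probability at least $1/2$.

**Definition 2.6.** Given centers $z_1,\dots,z_m\in T$, not necessarily distinct, and offsets $a_1,\dots,a_m\in\mathbb R$, consider the family of sets
$$\{\,j:\ d(z_j,c)-a_j\le t\,\},\qquad c\in T,\ t\in\mathbb R. \tag{1}$$
The *distance dimension* of $T$ is the largest VC-dimension of such a family.

**Theorem 2.7.** *Let $(T,d)$ be a $\beta$-decomposable metric on $n\ge4$ points with distance dimension $\kappa$. Then $T$ has a $D$-separating map for each of the values*

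1. *$D=O\big(\beta^2\sqrt{\log n\log\log n}\big)$,*
2. *$D=O\big(\beta\sqrt{\kappa\log n}\big)$.*

Doubling metrics are $O(1)$-decomposable [GKL03], so item 1 applies to them. Item 2 yields Theorem 2.1.

As in Rao's embedding, we begin with one Lipschitz function $\varphi_j$ for each of $L=O(\log n)$ scales. A random signed sum $f=\sum_j\varepsilon_j\varphi_j$ typically stretches a given pair by $O(\sqrt L)$. However, a union bound over all pairs only bounds its Lipschitz constant by $O(\log n)$. We therefore keep $f$ on a large set of good points, where it is $O(\sqrt L)$-Lipschitz, and extend it from there. This is a discrete form of Lipschitz truncation [AF84].

The difficulty is to show that a point $y$ is good against all other points at once. Our main idea is to replace $\varphi_j$ by the lower envelope of randomly shifted cones $\varphi_j(z)-\eta_z+d(z,\cdot)$. This barely changes $\varphi_j$ at its own scale. At slightly finer scales, it makes $\varphi_j$ a *single* cone around $y$. The increments of $f$ at $y$ are then signed sums of distances from $L$ fixed points, and Definition 2.6 bounds them without a union bound.

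## 3 Preliminaries

**Notation.** Logarithms are base 2 unless written $\ln$. A *random sign* is uniform in $\{-1,1\}$. Points at distance zero are identified. Running times count arithmetic operations on reals.

**Lipschitz Extension.** If $f$ is $\lambda$-Lipschitz on a non-empty subset $A$ of a metric space, then $x\mapsto\min_{a\in A}\{f(a)+\lambda d(a,x)\}$ is a $\lambda$-Lipschitz extension. If $|f|\le M$ on $A$, we may clip the extension to $[-M,M]$. When $A$ is empty, we use the zero function.

**Padded Decompositions.** Every $n$-point metric is $O(\log n)$-decomposable [Bar96]. For minor-free graphs we use the following sharpening of [KPR93]. Decomposability passes to subsets.

**Theorem 3.1 ([CF25]).** *The shortest-path metric of a weighted $K_r$-minor-free graph is $O(\log r)$-decomposable, and the partitions can be sampled in polynomial time.*

The next lemma is the single-scale step of [Rao99].

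**Lemma 3.2.** *If $T$ is $\beta$-decomposable, then for every $j\in\mathbb Z$ there is a random $1$-Lipschitz function $\varphi_j:T\to[0,2^j]$ such that, whenever $d(x,y)>\beta2^j$,*
$$\Pr[\varphi_j(x)=2^j\text{ and }\varphi_j(y)=0]\ge\tfrac18 .$$

*Proof.* Take the partition $P$ of Definition 2.5 with $\Delta=2^j$, and an independent uniform bit $\xi_C\in\{0,1\}$ for each cluster $C$. Put
$$\varphi_j(x)=\xi_{P(x)}\cdot\min\{2^j,\ d(x,T\setminus P(x))\}.$$
This is $1$-Lipschitz within a cluster. For $x,y$ in different clusters, both values lie in $[0,d(x,y)]$. If $d(x,y)>\beta 2^j$, then $P(x)\ne P(y)$. The stated event then holds whenever $B(x,2^j)\subseteq P(x)$, $\xi_{P(x)}=1$ and $\xi_{P(y)}=0$. ∎

**VC-Dimension.** We use the following consequence of Dudley's entropy bound.

**Theorem 3.3 ([Dud78]; see [BLM13, Chapter 13]).** *There is an absolute constant $C_0\ge1$ such that, for every family $\mathcal S$ of subsets of an $L$-element set with VC-dimension at most $\kappa$, where $\kappa\ge1$, and independent random signs $\varepsilon_j$,*
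$$\mathbb E\max_{S\in\mathcal S}\Big|\sum_{j\in S}\varepsilon_j\Big|\le C_0\sqrt{\kappa L}.$$

The next fact belongs to the line of work [CEV07, LP19, LW24, KZ25]. Appendix A gives the short Voronoi proof of the form we need.

**Lemma 3.4.** *Every set of vertices in a connected weighted $K_r$-minor-free graph has distance dimension at most $r-1$.*

**Exponential Shifts.** The following observation is from Miller, Peng and Xu [MPX13]. It is also proved in Appendix A.

**Lemma 3.5.** *Fix finitely many reals $b_z$, and let $\eta_z$ be independent exponential variables with mean $\mu$. With probability at least $1-s/\mu$, the smallest of the numbers $b_z-\eta_z$ is smaller than every other by at least $s$.*

## 4 Reduction to a Block of Scales

Fix a $\beta$-decomposable metric $(T,d)$ on $n\ge2$ points. The *scale* of a pair $x\ne y$ is the integer $j$ with
$$2\beta2^j<d(x,y)\le4\beta2^j.$$
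A *block* is a set $J=\{j_0,\dots,j_0+L-1\}$ of $L$ consecutive integers.

**Definition 4.1.** For $\lambda\ge1$, a random map $F:T\to\mathbb R$ is a *$(J,\lambda)$-block map* if the following hold.

1. $F$ is always $\lambda$-Lipschitz, and $|F|\le2^{j_0+L}$.
2. Every pair $x,y$ of scale $j\in J$ satisfies $\Pr\big[|F(x)-F(y)|\ge2^j/2\big]\ge1/32$.

Block maps can be combined with only a constant loss, by the usual device of contracting pairs that are much closer than the current scale.

**Lemma 4.2.** *Suppose $2^L\ge8n\lambda$, and a $(J,\lambda)$-block map exists for every block $J$ of length $L$. Then $T$ has a $96\beta\lambda$-separating map.*

*Proof.* Let $J_b=\{bL,\dots,bL+L-1\}$. We use only the finitely many $b$ for which $J_b$ contains the scale of some pair. Let $F_b$ be a block map for $J_b$, and let $\tau_b=2^{(b-1)L}$.

Give each pair in $T$ length $0$ if its distance is at most $\tau_b$, and length equal to its distance otherwise. Let $d_b$ be the resulting shortest-path pseudometric. A simple path has fewer than $n$ edges, so $d-n\tau_b\le d_b\le d$. Define
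$$H_b(x)=\min_{z\in T}\{F_b(z)+\lambda d_b(z,x)\}.$$
Then $H_b$ is $\lambda$-Lipschitz with respect to $d_b$, and $|H_b|\le2^{(b+1)L}$. Since $F_b$ is $\lambda$-Lipschitz and $\lambda n\tau_b\le2^{bL}/8$,
$$F_b-2^{bL}/8\ \le\ H_b\ \le\ F_b. \tag{2}$$
Let $H=\sum_b\sigma_bH_b$, where the $\sigma_b$ are fresh independent random signs.

Fix $x\ne y$, and let $b^*$ be the largest integer with $\tau_{b^*}<d(x,y)$. The blocks contribute to $|H(x)-H(y)|$ as follows.

- A block $b>b^*$ contributes zero, since $d_b(x,y)=0$.
- The blocks $b^*$ and $b^*-1$ each contribute at most $\lambda d(x,y)$.
- The remaining blocks contribute at most $\sum_{b\le b^*-2}2\cdot2^{(b+1)L}\le4\tau_{b^*}<4d(x,y)$.

Thus $H$ is $6\lambda$-Lipschitz.

Now let $j\in J_b$ be the scale of $x,y$. By (2), with probability at least $1/32$ we have $|H_b(x)-H_b(y)|\ge2^j/4$. Whatever the other terms are, at least one value of $\sigma_b$ gives $|H(x)-H(y)|\ge|H_b(x)-H_b(y)|$. So with probability at least $1/64$,
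$$|H(x)-H(y)|\ge2^j/4\ge d(x,y)/(16\beta).$$
The map $H/(6\lambda)$ is as required. ∎

**Choice of $L$.** We may assume $\beta=O(\log n)$. Also $\kappa=O(\log n)$, since a family (1) has at most $n(m+1)$ members. The values of $\lambda$ below are bounded by a fixed polynomial in $\beta$, $\kappa$ and $L$. Hence $L=\lceil C\log n\rceil$, for a sufficiently large absolute constant $C$, satisfies $2^L\ge8n\lambda$. We fix this $L$.

## 5 An $O(\sqrt{\log n})$-Distortion Embedding via Random Cones

Fix a block $J=\{j_0,\dots,j_0+L-1\}$. For $j\in J$, let $\varphi_j$ be the function of Lemma 3.2, and let $\varepsilon_j$ be a random sign, all chosen independently. We first show what truncation alone achieves.

### 5.1 Warm-up: General Decomposable Metrics

**Lemma 5.1.** *There is a $(J,\lambda)$-block map with $\lambda=O(\beta\sqrt{L\log L})$.*

*Proof.* Let $\tau=2^{j_0-L}$, and let $N\subseteq T$ be a maximal set with pairwise distances greater than $\tau$.

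For each integer $i$ with $j_0-L<i\le j_0+L$, fix $m=\lceil2\log n\rceil$ partitions into clusters of diameter at most $\beta2^i$, such that every ball of radius $2^i$ lies in a cluster of at least one of them. Independent samples from Definition 2.5 have this property with positive probability. Choose a center in each cluster.

Let $f=\sum_{j\in J}\varepsilon_j\varphi_j$. Call $y\in N$ *good* if
$$|f(y)-f(c)|\le\lambda_0\beta2^i$$
for every $i$ and for the center $c$ of each of the $m$ level-$i$ clusters containing $y$. By Hoeffding's inequality, $y$ fails to be good with probability at most $4mL\exp(-\lambda_0^2/2L)$. This is at most $1/64$ for some $1\le\lambda_0=O(\sqrt{L\log L})$. Put $\lambda=4\lambda_0\beta$.

Let $y\ne y'$ be good. If $2^{i-1}<d(y,y')\le2^i$ for an $i$ in our range, the two points share a level-$i$ cluster. Then $|f(y)-f(y')|\le2\lambda_0\beta2^i\le\lambda d(y,y')$. Otherwise $d(y,y')>2^{j_0+L}\ge|f(y)-f(y')|$. So $f$ is $\lambda$-Lipschitz on the good points. Let $F$ be its extension from these points, clipped to $[-2^{j_0+L},2^{j_0+L}]$.

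Let $x,y$ have scale $j\in J$, and choose $x',y'\in N$ within distance $\tau$ of them. Then $d(x',y')>\beta2^j$. By Lemma 3.2 and the choice of $\varepsilon_j$, we have $|f(x')-f(y')|\ge2^j$ with probability at least $1/16$. With probability at least $1/16-2/64=1/32$, both points are also good. In that case
$$|F(x)-F(y)|\ge2^j-2\lambda\tau\ge2^j/2 .\qquad∎$$

Lemmas 4.2 and 5.1 prove item 1 of Theorem 2.7.

The factor $\sqrt{\log L}$ comes from testing $y$ separately at each level. We remove it in two steps. First we make each $\varphi_j$ a single cone near $y$. Then we bound signed sums of cones at all levels together.

### 5.2 Ensuring a Single Cone

Set
$$\mu_j=\frac{2^j}{2\ln(200nL)},\qquad Q=800\,L\ln(200nL).$$
For $j\in J$ and $z\in T$, let $\eta_{j,z}$ be exponential with mean $\mu_j$, independent of everything else. Define
$$\psi_j(x)=\min_{z\in T}\big\{\varphi_j(z)-\eta_{j,z}+d(z,x)\big\}. \tag{3}$$
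Each $\psi_j$ is $1$-Lipschitz. Let $\mathcal E$ be the event that $\eta_{j,z}\le2^j/2$ for all $j$ and $z$.

**Lemma 5.2.** *We have $\Pr[\mathcal E]\ge1-1/200$. On $\mathcal E$, every $j\in J$ satisfies $\varphi_j-2^j/2\le\psi_j\le\varphi_j$.*

*Proof.* Each of the $nL$ variables exceeds its threshold with probability $1/(200nL)$. The upper bound follows by taking $z=x$ in (3). The lower bound follows from $\varphi_j(z)+d(z,x)\ge\varphi_j(x)$. ∎

For $y\in T$, let $z_j(y)$ attain the minimum in (3) at $x=y$. Call $y$ *stable* if, for all $j\in J$ and all $c\in T$ with $d(y,c)\le2^j/Q$,
$$\psi_j(c)-\psi_j(y)=d(z_j(y),c)-d(z_j(y),y). \tag{4}$$

**Lemma 5.3.** *Each $y\in T$ is stable with probability at least $1-1/200$.*

*Proof.* Fix $j$ and condition on $\varphi_j$. Apply Lemma 3.5 with $b_z=\varphi_j(z)+d(z,y)$ and $s=2\cdot2^j/Q$. Except with probability $s/\mu_j=1/(200L)$, the minimizer at $y$ wins by a margin of at least $s$.

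Moving from $y$ to $c$ changes each term of (3) by at most $s/2$. So $z_j(y)$ is still a minimizer at $c$, which gives (4). A union bound over $j$ finishes the proof. ∎

### 5.3 Ensuring Small Signed Sums

The next lemma is the only use of the distance dimension. Its bound does not depend on the number of points $c$ or on their distances from $y$.

**Lemma 5.4.** *Fix $y\in T$ and points $z_j\in T$ for $j\in J$. Let*
$$M=\max_{i\in J}\ \max_{c\ne y}\ \Bigg|\sum_{j\in J,\ j\ge i}\varepsilon_j\,\frac{d(z_j,c)-d(z_j,y)}{d(c,y)}\Bigg| .$$
*Then $\Pr\big[M>600\,C_0\sqrt{\kappa L}\big]\le1/200$.*

*Proof.* Let $\mathcal S$ be the family (1) with centers $z_j$ and offsets $a_j=d(z_j,y)$. It has VC-dimension at most $\kappa$, and it contains $J$. Put
$$Z_i=\max_{S\in\mathcal S}\Big|\sum_{j\in S,\ j\ge i}\varepsilon_j\Big| .$$

Fix $c\ne y$, and write $w_j=(d(z_j,c)-a_j)/d(c,y)$. The triangle inequality gives $w_j\in[-1,1]$, so
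$$w_j=1-\int_{-1}^1\mathbf 1[w_j\le s]\,ds .$$
For each $s$, the set $\{j:w_j\le s\}$ belongs to $\mathcal S$, with threshold $t=s\,d(c,y)$. Hence $\big|\sum_{j\ge i}\varepsilon_jw_j\big|\le3Z_i$, and therefore $M\le3\max_iZ_i$.

Reveal the signs in decreasing order of $j$. Then $Z_i$ is the maximum norm of a vector-valued martingale, and so is a non-negative submartingale. Doob's inequality and Theorem 3.3 give
$$\Pr\big[\max_iZ_i\ge u\big]\le\frac{\mathbb E Z_{j_0}}{u}\le\frac{C_0\sqrt{\kappa L}}{u}.$$
Take $u=200\,C_0\sqrt{\kappa L}$. ∎

### 5.4 Completing the Analysis

Let
$$\lambda=600\,C_0\sqrt{\kappa L}+\log Q+4 .$$
Since $\log Q=O(\log L)$, we have $\lambda=O(\sqrt{\kappa\log n})$.

> **Algorithm 1** (ConeBlock).
>
> **Input:** a metric $(T,d)$ and a block $J$.
>
> 1. Sample the functions $\varphi_j$, the shifts $\eta_{j,z}$ and the signs $\varepsilon_j$. If $\mathcal E$ fails, output the zero function.
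> 2. Compute $\psi_j$ by (3), and set $f=\sum_{j\in J}\varepsilon_j\psi_j$.
> 3. Let $A=\{y\in T:\ |f(c)-f(y)|\le\lambda d(c,y)\text{ for all }c\in T\}$.
>
> **Output:** the $\lambda$-Lipschitz extension $F$ of $f|_A$, clipped to $[-2^{j_0+L},2^{j_0+L}]$.

**Lemma 5.5.** *Algorithm 1 outputs a $(J,\lambda)$-block map.*

*Proof.* The first property of Definition 4.1 holds by construction. On $\mathcal E$, each $\psi_j$ takes values in $[-2^j/2,\,2^j]$. Thus $|f|\le2^{j_0+L}$, and $F=f$ on $A$.

Fix $y\in T$. The centers $z_j(y)$ do not depend on the signs, so we may condition on them and apply Lemma 5.4. Let $M(y)$ be the resulting quantity. We claim that $y\in A$ whenever $\mathcal E$ holds, $y$ is stable, and $M(y)\le600\,C_0\sqrt{\kappa L}$.

Let $c\ne y$ and $\Delta=d(c,y)$. Split the sum $f(c)-f(y)$ into three ranges.

- **Coarse scales, $2^j\ge Q\Delta$.** These form a suffix of $J$, and (4) holds for each of them. Their total has absolute value at most $M(y)\Delta$.
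- **Middle scales, $\Delta<2^j<Q\Delta$.** There are at most $\log Q+1$ of them, and each contributes at most $\Delta$.
- **Fine scales, $2^j\le\Delta$.** Each contributes at most $\frac32\,2^j$, for a total of at most $3\Delta$.

Together these give $|f(c)-f(y)|\le\lambda\Delta$, which proves the claim. By Lemmas 5.3 and 5.4,
$$\Pr[\mathcal E\text{ holds and }y\notin A]\le\tfrac{2}{200}. \tag{5}$$

Now let $x,y$ have scale $j\in J$. With probability at least $1/8$, we have $\varphi_j(x)=2^j$ and $\varphi_j(y)=0$. Given all the other randomness, at least one value of $\varepsilon_j$ gives
$$|f(x)-f(y)|\ge|\psi_j(x)-\psi_j(y)| .$$
So these two events hold together with probability at least $1/16$. By Lemma 5.2 and (5), the probability that they hold, $\mathcal E$ holds, and $x,y\in A$ is at least
$$\frac1{16}-\frac1{200}-2\cdot\frac2{200}=\frac3{80}>\frac1{32}.$$
In that case $|F(x)-F(y)|\ge|\psi_j(x)-\psi_j(y)|\ge2^j/2$, by Lemma 5.2. ∎

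**Proof of Theorems 2.7 and 2.1.** Lemmas 4.2 and 5.5 give a $D$-separating map with $D=O(\beta\sqrt{\kappa\log n})$ for every $n\ge2$. This proves item 2 of Theorem 2.7.

For vertices of a $K_r$-minor-free graph, Theorem 3.1 gives $\beta=O(\log r)$ and Lemma 3.4 gives $\kappa\le r-1$. This proves the bound in Theorem 2.1. The algorithm needs only upper bounds on $\beta$ and $\kappa$. At most $n^2$ blocks are used, and each takes polynomial time. ∎

## 6 Rounding Polymatroid Flows: Proof of Theorem 2.3

This section follows the rounding scheme of [CKRV15, COT23]. The new input is Theorem 2.1.

For a non-negative vector $\ell$ on $E(v)$, the Lovász extension of $\rho_v$ is
$$\bar\rho_v(\ell)=\int_0^\infty\rho_v(\{e:\ell(e)>t\})\,dt .$$
It is monotone in $\ell$ because $\rho_v$ is monotone.

A *length assignment* is a collection of vectors $\ell_v\in\mathbb R_{\ge0}^{E(v)}$. It gives the edge $e=uv$ length $\ell_u(e)+\ell_v(e)$. We write $d_\ell$ for the resulting shortest-path metric. The following is the duality statement of [CKRV15], proved in Appendix A.

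**Lemma 6.1.** *For every $\theta>\mathrm{flow}(G)$, some length assignment satisfies*
$$\sum_v\bar\rho_v(\ell_v)<\theta\sum_iq_i\,d_\ell(s_i,t_i).$$

**Lemma 6.2.** *Let $F:V\to\mathbb R$ be $1$-Lipschitz with respect to $d_\ell$, and let $S_t=\{v:F(v)>t\}$. Then*
$$\int_{\mathbb R}\mathrm{cap}(S_t)\,dt\le2\sum_v\bar\rho_v(\ell_v).$$

*Proof.* For each edge $e=uv$, choose $m_e$ between $F(u)$ and $F(v)$ with
$$|m_e-F(u)|\le\ell_u(e),\qquad|m_e-F(v)|\le\ell_v(e).$$
This is possible because $F$ is $1$-Lipschitz.

For all but finitely many $t$, if $e$ leaves $S_t$, then $t$ lies strictly between $m_e$ and $F(v)$ for exactly one endpoint $v$. Assign $e$ to that endpoint. The set $A_v(t)$ assigned to $v$ is $\{e\in E(v):m_e>t\}$ if $t>F(v)$, and $\{e\in E(v):m_e<t\}$ if $t<F(v)$.

Let $g_v(e)=m_e-F(v)$, with positive and negative parts $g_v^+$ and $g_v^-$. By monotonicity,
$$\int_{\mathbb R}\rho_v(A_v(t))\,dt=\bar\rho_v(g_v^+)+\bar\rho_v(g_v^-)\le2\bar\rho_v(\ell_v).$$
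Summing over $v$ proves the lemma. ∎

**Proof of Theorem 2.3.** Fix $\theta>\mathrm{flow}(G)$, and take $\ell$ from Lemma 6.1. Apply Theorem 2.1 to the at most $2k$ terminals in the metric $d_\ell$, and extend the resulting $D$-separating map $F$ to a $1$-Lipschitz map on $V$. Then
$$\mathbb E\int_{\mathbb R}\mathrm{dem}(S_t)\,dt=\sum_iq_i\,\mathbb E|F(s_i)-F(t_i)|\ge\frac1{64D}\sum_iq_i\,d_\ell(s_i,t_i).$$
By Lemmas 6.1 and 6.2, some outcome of $F$ and some $t$ satisfy
$$\mathrm{cap}(S_t)<128D\,\theta\cdot\mathrm{dem}(S_t).$$
There are finitely many cuts, so letting $\theta$ decrease to $\mathrm{flow}(G)$ proves the bound.

For the algorithm, an optimal length assignment can be computed in polynomial time from value oracles [CKRV15]. Draw $O(\log|V|)$ independent copies of $F$. By the Chernoff bound, with high probability every demand pair is separated by $d_\ell(s_i,t_i)/D$ in at least a $1/128$ fraction of the copies. Evaluate each threshold cut of each copy using the assignment in Lemma 6.2, and return the best. Its ratio is at most $256D\cdot\mathrm{flow}(G)$. ∎

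## Appendix A: Omitted Proofs

### A.1 Our Results

**Proof of Corollary 2.2.** Let $\Phi=(F_1,\dots,F_m)$ consist of $m=O(\log n)$ independent copies of the map in Theorem 2.1. By the Chernoff bound, some outcome gives every pair $x,y$ at least $m/128$ coordinates with $|F_i(x)-F_i(y)|\ge d(x,y)/D$.

A symmetric norm is monotone in the absolute values of the coordinates. Moreover, $\|\mathbf 1_S\|\ge\|\mathbf 1\|/128$ when $|S|\ge m/128$, since 128 sets of that size cover all coordinates. Hence
$$\frac{d(x,y)}{128D}\,\|\mathbf 1\|\ \le\ \|\Phi(x)-\Phi(y)\|\ \le\ d(x,y)\,\|\mathbf 1\| .\qquad∎$$

**Proof of Corollary 2.4.** If some demand pair is disconnected, both quantities are zero. Otherwise we may treat each component separately.

Make the factor graph a polymatroid network. Use $\rho_h$ at each hyperedge node $h$, and use the modular function $\rho_v(A)=\sum_{vh\in A}\rho_h(\{v\})$ at each original vertex $v$. The constraints at $v$ follow from those at the hyperedge nodes, so the feasible flows are unchanged.

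By subadditivity of $\rho_h$, reassigning a cut edge from $v$ to $h$ never increases the cost. Now fix a set $S$ of original vertices. Placing $h$ on one side of the cut costs $\rho_h(h\cap S)$, and placing it on the other costs $\rho_h(h\setminus S)$. So the cheapest cut of the factor graph extending $S$ has capacity $\sum_h\delta_h(S)$. Theorem 2.3 applies. ∎

### A.2 Preliminaries

**Proof of Lemma 3.4.** Suppose a family (1) shatters $r$ indices, which we call $1,\dots,r$. For every vertex $v$ of $G$, put $g_i(v)=d(z_i,v)-a_i$. If $u$ lies on a shortest path from $v$ to $z_i$, then $g_i(u)=g_i(v)-d(u,v)$. Consequently,
$$g_l(u)-g_i(u)\ \ge\ g_l(v)-g_i(v)\qquad\text{for all }l. \tag{6}$$

Let $V_i$ be the set of vertices $v$ for which $i$ is the least index in $\{1,\dots,r\}$ minimizing $g_i(v)$. These sets are disjoint. Since the singleton $\{i\}$ is realized, $V_i$ is non-empty. By (6), a shortest path from any vertex of $V_i$ to $z_i$ stays in $V_i$. So $V_i$ is connected and contains $z_i$.

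Since the pair $\{i,j\}$ is realized, some vertex $c$ has $g_i(c)<g_l(c)$ and $g_j(c)<g_l(c)$ for all $l\notin\{i,j\}$. By (6), shortest paths from $c$ to $z_i$ and to $z_j$ stay in $V_i\cup V_j$. Together they form a walk from $V_i$ to $V_j$ inside $V_i\cup V_j$, so an edge joins the two sets. Contracting the sets $V_i$ gives a $K_r$ minor, a contradiction. ∎

**Proof of Lemma 3.5.** Fix $z$, condition on the other shifts, and let
$$u=b_z-\min_{z'\ne z}(b_{z'}-\eta_{z'}).$$
Then $z$ is the minimizer when $\eta_z>u$, and it wins by at least $s$ when $\eta_z\ge u+s$. For every real $u$,
$$\Pr[\eta_z\ge u+s]\ge e^{-s/\mu}\Pr[\eta_z>u].$$
Take expectations and sum over $z$. The minimizer is almost surely unique, so it wins by at least $s$ with probability at least $e^{-s/\mu}\ge1-s/\mu$. ∎

### A.3 Rounding Polymatroid Flows

**Proof of Lemma 6.1.** Consider vectors indexed by pairs $(v,e)$ with $e\in E(v)$. Let $X$ be the set of load vectors of routings of the demands $\theta q_i$ along simple paths, with the load of each edge recorded at both endpoints. Let $Y$ be the downward closure of the product of the polymatroids
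$$P_v=\Big\{x\in\mathbb R^{E(v)}_{\ge0}:\ \sum_{e\in A}x_e\le\rho_v(A)\text{ for all }A\subseteq E(v)\Big\}.$$

The set $X$ is compact and convex, and $Y$ is closed and convex. They are disjoint because $\theta>\mathrm{flow}(G)$. Hence some $\ell$ satisfies
$$\sup_{y\in Y}\langle\ell,y\rangle<\min_{x\in X}\langle\ell,x\rangle .$$
Since $Y$ is downward closed, $\ell\ge0$. The left side equals $\sum_v\bar\rho_v(\ell_v)$, by the greedy algorithm for polymatroids. The right side equals $\theta\sum_iq_i\,d_\ell(s_i,t_i)$, as the cheapest routing uses shortest paths. ∎
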